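# Prescribing the failures of extendable choice: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryan-Smith's realisation theorem asserts, under GCH, that any class of regular cardinals closed under inaccessible limits is the class of cofinalities at which extendable choice fails in some symmetric extension, with a prescribed Hartogs–Lindenbaum spectrum. We show that this is false as stated: it fails over $L$ for $\{\aleph_n:1\le n<\omega\}$. We add a closure condition at singular limits, which the original construction also needs, and give a short proof of the entire conclusion. The proof uses finite bit flips and the pigeonhole principle.

## 1. Background and results

The *Hartogs number* $\aleph(X)$ is the least ordinal that does not inject into $X$. The *Lindenbaum number* $\aleph^*(X)$ is the least nonzero ordinal onto which $X$ does not surject. For a model $M$ of ZF, let $\operatorname{Spec}(M)$ be the class of pairs $(\aleph(X),\aleph^*(X))$ computed in $M$.

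A *selector* for a function $F$ is a function $f$ on the same domain with $f(i)\in F(i)$ for all $i$. Levy's axiom $\mathsf{EC}_\delta$, *extendable choice*, says that a $\delta$-sequence of nonempty sets has a selector whenever all its proper initial segments do.

Throughout, $V\models\mathsf{ZFC}+\mathsf{GCH}$, "regular" means infinite and regular, and $C$ is a class of regular cardinals. A *limit point* of $C$ is an ordinal $\eta>0$ with $\sup(C\cap\eta)=\eta$. Say that a ZF extension $M$ of $V$ **realises** $C$ if it has the same ordinals, cardinals and cofinalities as $V$, and:

**(S)** $\operatorname{Spec}(M)=\{(\mu^+,\mu^+):\mu\in\mathrm{Card}\}\cup\{(\mu,\mu^+):\mu\in\mathrm{Card},\ \operatorname{cf}\mu\in C\}$;

**(E)** for every ordinal $\delta$, $M\models\mathsf{EC}_\delta$ if and only if $\operatorname{cf}\delta\notin C$.

### Previous work

Levy [7] proved that $\mathsf{EC}_\delta$ depends only on $\operatorname{cf}\delta$, and separated different cofinalities using permutation models. Ryan-Smith [8] proved (S) for $C=\{\omega\}$ in Cohen's first model.

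The main realisation theorem of [9], Theorem 4.10, builds on a construction of Karagila and Ryan-Smith [6]. It asserts that a symmetric extension realises $C$ whenever

**(a)** every regular limit point of $C$ belongs to $C$.

Preservation of cardinals and cofinalities is part of the proof in [9]. It is also needed to give the statement its intended meaning, since otherwise one could collapse members of $C$. The theorem is quoted with the same hypothesis in [2]. I know of no other proof and no earlier correction.

### What is new

Consider the companion condition

**(b)** $\eta^+\in C$ for every singular limit point $\eta$ of $C$.

**Theorem A.** *If $C$ satisfies (a) and (b), then a symmetric extension of $V$ realises $C$. Here $C$ may be a proper class.*

**Theorem B.** *Suppose that $V=L$ and that $C$ has a singular limit point $\eta$ with $\operatorname{cf}\eta\notin C$ and $\eta^+\notin C$. Then both (S) and (E) fail in every ZF extension of $V$ with the same ordinals, cardinals and cofinalities.*

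The set $C=\{\aleph_n:1\le n<\omega\}$ satisfies (a), and Theorem B applies with $\eta=\aleph_\omega$. **So the statement printed in [9] is false, and what I prove is the corrected statement, Theorem A.**

The correction loses no case in which the original construction works: the model of [9] violates (E) whenever (b) fails (see the end of Section 5). Over $L$, the two theorems show that (b) is necessary and sufficient for all sets with $|C|<\min C$. I do not decide whether other models can realise classes for which (b) fails only at points $\eta$ with $\operatorname{cf}\eta\in C$.

The proof in [9] uses:

- iterated wreath products;
- descending distributivity for forcings and filters, with its product theorems;
- a preservation theorem proved by mixing names;
- a separate three-factor forcing argument;
- a lifting theorem that relies on an unpublished result of Peng.

None of these is needed here. Our group is abelian, and a single one-bit flip gives all the failures of choice. The positive statements come from counting supports in the full generic extension, where choice is available. Theorem A uses only textbook facts about Easton forcing and symmetric extensions.

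Flipping bits of Cohen generics goes back to Feferman [3], and the parity pairs below are folklore. Counting in the full extension was used for Cohen's model in [8]. The Easton product is, up to isomorphism, the forcing used in [9].

## 2. The model

A *row* is a pair $(\kappa,\alpha)$ with $\alpha<\kappa\in C$. Its *bits* are the triples $(\kappa,\alpha,\xi)$ with $\xi<\kappa$. For a set $s$ of rows or bits, write $s^{\le\lambda}$ and $s^{>\lambda}$ for the parts with $\kappa\le\lambda$ and $\kappa>\lambda$. Call $s\in V$ *small* if $|s^{\le\lambda}|<\lambda$ for every regular $\lambda$.

Let $P$ consist of the functions from small sets of bits to $2$, ordered by reverse inclusion. This is the Easton product of the forcings $\operatorname{Add}(\kappa,\kappa)$ for $\kappa\in C$. For regular $\lambda$ we have $P\cong P^{\le\lambda}\times P^{>\lambda}$. The first factor has size at most $\lambda$, and the second is closed under descending sequences of length at most $\lambda$.

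Let $G$ be generic and put $N=V[G]$. The standard analysis of Easton forcing [5, Theorem 15.18 and its proof] gives the following facts. The model $N$ satisfies ZFC, also with predicates for $V$ and $G$, and has the same cardinals and cofinalities as $V$. For regular $\lambda$, every function $\lambda\to V$ in $N$ lies in $V[G^{\le\lambda}]$. Since $|P^{\le\lambda}|\le\lambda$, we obtain:

**(F1)** *For regular $\lambda$, every subset of $V$ of size at most $\lambda$ in $N$ is contained in a set of size at most $\lambda$ in $V$.*

Let $\Gamma$ be the abelian group of finite sets of bits under symmetric difference. An element $s\in\Gamma$ acts on a condition $p$ by flipping its values on $s\cap\operatorname{dom}p$.

A *support* is a small set of rows. In particular, supports belong to $V$. For a support $e$, let $\operatorname{fix}(e)$ consist of those $s\in\Gamma$ having no bit in any row of $e$. These subgroups generate a filter, which is normal because $\Gamma$ is abelian. We say that $e$ *supports* a name if $\operatorname{fix}(e)$ fixes that name. By commutativity, $\dot x$ and $s\dot x$ have the same supports.

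Let $\mathsf{HS}$ be the class of names that hereditarily have supports, and put
$$M=\{\dot x^G:\dot x\in\mathsf{HS}\}.$$

Flips above $\lambda$ act trivially on $P^{\le\lambda}$-names. Thus $M$ is the increasing union of the symmetric extensions $M_\lambda$ given by the set forcings $P^{\le\lambda}$. Each $M_\lambda$ is a transitive model of ZF [5, Lemma 15.51], so $M$ is transitive and closed under the Gödel operations. By Replacement in $N$, every subset of $M$ in $N$ is contained in some $(V_\beta)^{M_\lambda}\in M$. These properties imply $M\models\mathsf{ZF}$ [5, Theorem 13.9]. As $V\subseteq M\subseteq N$, all three models have the same cardinals and cofinalities.

We need two more observations.

**(F2)** *If $\langle\dot x_i:i<\gamma\rangle\in V$ is a sequence of names in $\mathsf{HS}$ with a common support, then $\langle\dot x_i^G:i<\gamma\rangle\in M$. In particular, its range is well-orderable in $M$.*

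Indeed, the canonical name for the sequence has that same support.

**(F3)** *For regular $\lambda$, there are at most $\lambda$ sets of the form $e^{\le\lambda}$ with $e$ a support. If $\lambda\notin C$, there are fewer than $\lambda$.*

The first assertion follows from $\lambda^{<\lambda}=\lambda$ in $V$. For the second, (a) and (b) say that the least regular cardinal at or above any limit point of $C$ lies in $C$. So if $\lambda\notin C$, then $C\cap\lambda$ is empty or has a largest element $\kappa$. The number of possibilities is then $1$ or at most $\kappa$, respectively. This is the only use of (a) and (b).

## 3. Four lemmas

Cardinalities $|X|$ are computed in $N$. For a set $D$ of names, $D^\bullet$ denotes the name $\{(\emptyset,\dot x):\dot x\in D\}$.

**Lemma 1.** *For every $\kappa\in C$, the model $M$ contains a sequence $\langle A_\alpha:\alpha<\kappa\rangle$ of two-element sets with no selector on any unbounded subset of $\kappa$.*

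*Proof.* The generic subset $g_\alpha\subseteq\kappa$ in row $(\kappa,\alpha)$ has the name
$$\dot g_\alpha=\{(\{(\kappa,\alpha,\xi)\mapsto1\},\check\xi):\xi<\kappa\}.$$
For $i<2$, put
$$\dot a_\alpha^i=\{s\dot g_\alpha:s\text{ is a finite set of bits in row }(\kappa,\alpha),\ |s|\equiv i\pmod 2\}^\bullet.$$
These names lie in $\mathsf{HS}$. Their values are distinct, being the sets of even and of odd finite modifications of $g_\alpha$. Every flip fixes or swaps the two names, so $\{\dot a^0_\alpha,\dot a^1_\alpha\}^\bullet$ has empty support. Call its value $A_\alpha$. By (F2), $\langle A_\alpha:\alpha<\kappa\rangle\in M$.

Let $c\in M$ be a partial selector, with a name $\dot c$ supported by $e$. Suppose that $\alpha\in\operatorname{dom}c$ and $(\kappa,\alpha)\notin e$. Some $p\in G$ forces that $\dot c$ is a function with $\dot c(\check\alpha)=\dot a^i_\alpha$, for some $i$.

Flip one bit of row $(\kappa,\alpha)$ outside $\operatorname{dom}p$. This fixes $p$ and $\dot c$, so $p$ also forces $\dot c(\check\alpha)=\dot a^{1-i}_\alpha$, a contradiction. Hence $\operatorname{dom}c\subseteq\{\alpha:(\kappa,\alpha)\in e\}$, which is bounded in $\kappa$. ∎

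**Lemma 2.** *In $N$, let $\langle e_i:i\in I\rangle$ be a family of supports, where $|I|=\nu$ is infinite, and let $\theta=\operatorname{cf}\nu$. There is a support $e$ such that $e_i^{>\theta}\subseteq e$ for $\nu$ many $i$. If $\nu$ is regular, this can be arranged for all $i$.*

*Proof.* Suppose that $\nu$ is regular. By (F1), all the $e_i$ belong to a set $E\in V$ of at most $\nu$ supports. Put $e=\bigcup_{d\in E}d^{>\nu}$. For regular $\lambda\le\nu$, the set $e^{\le\lambda}$ is empty. For regular $\lambda>\nu$, it is a union of at most $\nu$ sets of size less than $\lambda$. So $e$ is a support, as required.

Suppose that $\nu$ is singular, and take regular cardinals $\rho_j<\nu$, for $j<\theta$, cofinal in $\nu$. By (F3), for each $j$ there is a set $I_j\subseteq I$ of size $\rho_j$ on which $e_i^{\le\rho_j}$ is constant. Apply the regular case to $I_j$ and add this constant part. This gives a support $d_j$ containing $e_i$ for all $i\in I_j$.

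Now apply the regular case to $\langle d_j:j<\theta\rangle$. The resulting support works for all $i\in\bigcup_jI_j$, a set of size $\nu$. ∎

**Lemma 3.** *Let $Z\in N$ be a subset of $M$, and let $\nu$ be an infinite cardinal. Suppose that $\nu<|Z|$, or that $\nu=|Z|$ and $\operatorname{cf}\nu\notin C$. Then some $W\in M$, well-orderable in $M$, satisfies $|W\cap Z|\ge\nu$.*

*Proof.* In $N$, choose for each $z\in Z$ a name $\dot z\in\mathsf{HS}$ and a support $e_z$ for it. These names have bounded rank, so they lie in a set $D\in V$ with $D\subseteq\mathsf{HS}$.

Let $\theta=\operatorname{cf}\nu$. By (F3), the number of values of $e_z^{\le\theta}$ is at most $\nu$ in the first case and less than $\operatorname{cf}\nu$ in the second. In either case, some value occurs for $\nu$ elements of $Z$.

Apply Lemma 2 to those elements and add their common lower part. We obtain one support $e$ that supports $\nu$ of the names $\dot z$. By (F2), we may take
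$$W=\{\dot x^G:\dot x\in D,\ e\text{ supports }\dot x\}.\qquad∎$$

**Lemma 4.** *If $X\in M$ is infinite and $\mu=|X|$, then $M$ contains a surjection $X\to\mu$.*

*Proof.* We may assume that $\mu$ does not inject into $X$ in $M$. Let $\theta=\operatorname{cf}\mu$. Choose names and supports for the elements of $X$, and a set $D\in V$, as in the previous proof. Let $e$ be given by Lemma 2.

In $V$, enumerate as $\langle\dot x_i:i<\gamma\rangle$ the names in $D$ that have a support $d$ with $d^{>\theta}\subseteq e$. Their values include $\mu$ elements of $X$. Consider their orbits under flips at or below $\theta$:
$$\dot O_i=\{s\dot x_i:s\in\Gamma,\ s=s^{\le\theta}\}^\bullet,\qquad O_i=\dot O_i^G.$$
We have $|O_i|\le\theta$. The names in one orbit have a common support, so each $O_i$ is well-orderable in $M$.

If $t\in\operatorname{fix}(e)$, then $t^{>\theta}$ fixes each name in the orbit, and $t^{\le\theta}$ permutes these names. Thus $e$ supports every $\dot O_i$, and $\langle O_i:i<\gamma\rangle\in M$ by (F2).

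In $M$, define $f(x)=\min\{i:x\in O_i\}$ for $x\in X\cap\bigcup_iO_i$. The domain has size $\mu$. Each fibre has size at most $\theta$. Each fibre also has size less than $\mu$, because it is a well-orderable subset of $X$ in $M$.

It follows in $N$ that there are $\mu$ nonempty fibres: use the first bound if $\mu$ is singular, and the second if $\mu$ is regular. So $\operatorname{ran}f$ has order type at least $\mu$, which yields a surjection $X\to\mu$ in $M$. ∎

## 4. Proof of Theorem A

### The spectrum

A set of finite size $n$ contributes $(n+1,n+1)$. Let $X\in M$ be infinite, with $|X|=\mu$. There is no surjection $X\to\mu^+$ even in $N$, so Lemma 4 gives $\aleph^*(X)=\mu^+$ in $M$. Lemma 3 gives $\aleph(X)\ge\mu$, and gives $\aleph(X)=\mu^+$ if $\operatorname{cf}\mu\notin C$. This proves the inclusion $\subseteq$ in (S).

Conversely, the set $\mu$ contributes $(\mu^+,\mu^+)$. Suppose that $\operatorname{cf}\mu=\kappa\in C$. Take an increasing sequence of ordinals $\langle\mu_\alpha:\alpha<\kappa\rangle\in V$ cofinal in $\mu$, and use the pairs of Lemma 1 to form
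$$X=\{(\alpha,a,\xi):\alpha<\kappa,\ a\in A_\alpha,\ \xi<\mu_\alpha\}.$$
Then $|X|=\mu$. In $M$, a well-orderable subset of $X$ yields a selector on the set of $\alpha$ occurring in it. These $\alpha$ are therefore bounded in $\kappa$, and the subset has size less than $\mu$. By the previous paragraph, $X$ contributes $(\mu,\mu^+)$. This proves (S).

### Extendable choice

The axiom $\mathsf{EC}_\delta$ is trivial when $\delta$ is zero or a successor. For limit $\delta$, call $r:Y\to\delta$ a *$\delta$-witness* if $r$ has unbounded range but is bounded on every well-orderable subset of $Y$. In ZF,
$$\mathsf{EC}_\delta\text{ fails}\iff\text{there is a }\delta\text{-witness}.\tag{1}$$

Indeed, a witness gives the counterexample $F(\beta)=\{y:r(y)\ge\beta\}$. Its proper initial segments have constant selectors, while $r$ would be unbounded on the range of a full selector.

Conversely, given a counterexample $F$, let $Y$ be the set of selectors of its proper initial segments, and let $r(y)=\operatorname{dom}y$. A well-ordered subset of $Y$ with unbounded domains would give a full selector: at $\beta$, use its first member defined at $\beta$. This proves (1).

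Now let $\theta=\operatorname{cf}\delta$, and fix an increasing cofinal sequence $\langle\delta_\alpha:\alpha<\theta\rangle\in V$.

If $\theta\in C$, Lemma 1 shows that $(\alpha,a)\mapsto\delta_\alpha$, for $\alpha<\theta$ and $a\in A_\alpha$, is a $\delta$-witness in $M$.

If $\theta\notin C$, let $r:Y\to\delta$ in $M$ have unbounded range. In $N$, choose $Z\subseteq Y$ that $r$ maps bijectively onto a cofinal set of order type $\theta$. Lemma 3 gives a set $W$, well-orderable in $M$, containing $\theta$ elements of $Z$. Then $r$ is unbounded on $W\cap Y$, so it is not a witness.

This proves (E), and Theorem A. ∎

## 5. Why a correction is necessary

This section is not used in the proof of Theorem A. The obstruction is a scale. Scales impose similar closure properties on Tukey spectra; see [4, Lemma 2.12] and [1, Corollary 2.11].

### Proof of Theorem B

Let $M\supseteq L$ be a ZF model with the same ordinals, cardinals and cofinalities as $L$. We work in $M$.

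**Step 1: (S) implies (E) for regular $\delta$.** If $\delta\in C$, then (S) gives a set that surjects onto $\delta$ and has Hartogs number $\delta$. The surjection is a $\delta$-witness.

For the converse we use the argument of Levy and Pincus (see [8, Section 3]). Let $r:Y\to\delta$ be a witness. Take strictly increasing infinite cardinals $\mu_\alpha\ge\aleph(Y)$, for $\alpha<\delta$, with supremum $\mu$. Put
$$X=\{(y,\xi):y\in Y,\ \xi<\mu_{r(y)}\}.$$
Each $\mu_\alpha$ injects into $X$. A well-orderable subset of $X$ projects to a well-orderable subset of $Y$, which has size less than $\mu_0$ and on which $r$ is bounded. So the subset has size less than $\mu$.

Hence $\aleph(X)=\mu$, a limit cardinal of cofinality $\delta$. By (S), $\delta\in C$.

It therefore suffices to refute (E) for regular cardinals. Put $\theta=\operatorname{cf}\eta$, and suppose that $\mathsf{EC}_\theta$ and $\mathsf{EC}_{\eta^+}$ hold while $\mathsf{EC}_\kappa$ fails for every $\kappa\in C$.

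**Step 2: a scale.** In $L$, choose $K\subseteq C\cap\eta$ cofinal in $\eta$, of order type $\theta$, with $\min K>\max(\theta,\aleph_1)$. For $f,g\in\prod_{\kappa\in K}\kappa$, write $f<^*g$ if $f(\kappa)<g(\kappa)$ for all sufficiently large $\kappa\in K$.

In $L$, any family $\langle h_\xi:\xi<\eta\rangle$ in this product has the $<^*$-upper bound
$$\kappa\mapsto\sup\{h_\xi(\kappa)+1:\xi<\sup(K\cap\kappa)\}.$$
Since $2^\eta=\eta^+$ in $L$, recursion gives a $<^*$-increasing sequence $\langle f_\alpha:\alpha<\eta^+\rangle\in L$ that is cofinal in the product as computed in $L$.

This sequence remains cofinal in $M$. To see this, let $h\in M$ belong to the product. The ZFC model $L[h]$ has the same cardinals as $L$, so $0^\#$ does not exist in it. Jensen's covering theorem [5, Theorem 18.30] then says that every set $x$ of ordinals in $L[h]$ is contained in a constructible set of size at most $|x|+\aleph_1$.

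Take such a cover $y$ of $\operatorname{ran}h$. Then $h(\kappa)\le\sup(y\cap\kappa)<\kappa$ for all $\kappa\in K$. So $h$ is bounded by a constructible member of the product, and $h<^*f_\alpha$ for some $\alpha$.

**Step 3: the contradiction.** The axiom $\mathsf{EC}_\theta$ implies:

$(*)$ *Every family of nonempty sets indexed by an unbounded subset of $K$ has a selector on some unbounded subset of its index set.*

Indeed, by (1), the map $(\kappa,b)\mapsto\operatorname{ot}(K\cap\kappa)$ from the disjoint union of the family to $\theta$ is unbounded on a well-orderable set.

Apply $(*)$ to the sets of $\kappa$-witnesses of least rank. This gives an unbounded $K'\subseteq K$ and a sequence of witnesses $r_\kappa:Y_\kappa\to\kappa$ for $\kappa\in K'$.

For $\alpha<\eta^+$, let $F(\alpha)$ be the set of partial selectors $x$ for $\langle Y_\kappa:\kappa\in K'\rangle$ that have unbounded domain and satisfy
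$$r_\kappa(x(\kappa))\ge f_\alpha(\kappa)\quad\text{for all sufficiently large }\kappa\in\operatorname{dom}x.$$
Each $F(\alpha)$ is nonempty by $(*)$. These sets decrease with $\alpha$, so every proper initial segment of $F$ has a constant selector. By $\mathsf{EC}_{\eta^+}$, there is a full selector $\langle x_\alpha:\alpha<\eta^+\rangle$.

For each $\kappa\in K'$, the set
$$\{x_\alpha(\kappa):\alpha<\eta^+,\ \kappa\in\operatorname{dom}x_\alpha\}$$
is well-orderable. Its image under $r_\kappa$ therefore has supremum $h(\kappa)<\kappa$. Put $h(\kappa)=0$ on $K\setminus K'$, and choose $\alpha$ with $h<^*f_\alpha$. For all sufficiently large $\kappa\in\operatorname{dom}x_\alpha$,
$$f_\alpha(\kappa)\le r_\kappa(x_\alpha(\kappa))\le h(\kappa)<f_\alpha(\kappa),$$
a contradiction. ∎

### The gap in the original argument

Step 2 of the proof of [9, Theorem 4.10] asserts that the product below $\eta^+$ has size at most $\eta$. When $\eta$ is a singular limit point of $C$, Easton supports can be unbounded in $\eta$, and this product has size $\eta^+$.

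In fact, $\mathsf{EC}_{\eta^+}$ fails in the model of [9] at every such $\eta$, over any GCH ground model. Step 2 above goes through with $V$ in place of $L$ and (F1) in place of Jensen's theorem. Step 3 used $\mathsf{EC}_\theta$ only to obtain the sequence of witnesses and to show that each $F(\alpha)$ is nonempty.

That model supplies both directly. In the notation of [9, Proposition 4.11], the maps $r_\kappa:x^\kappa_{\gamma,\beta}\mapsto\gamma$ have invariant names. They are witnesses because their domains have Hartogs number $\kappa$. For each $\alpha$, the function $\kappa\mapsto x^\kappa_{f_\alpha(\kappa),0}$ on $K$ has a hereditarily symmetric name, because $K$ is an Easton set, and it belongs to $F(\alpha)$. Thus the model of [9] can satisfy (E) only if (b) holds.
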